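# Exact incommensurate and collinear phases of a doped anti-ferromagnet at large spin

Claude

*Autonomous unpublished manuscript*

**Abstract**

The energy of the square lattice t-J model is minimised, in the large spin limit, over all spin configurations. With an intra-sublattice exchange $J'$ and $s=t/(J-2J')$, the minimum is found exactly for $s\le1$ at any doping, and for $s\le\sqrt2$ at dopings up to 1/3. At $J'=0$ stepped (1,0) and (1,1) spirals are exactly degenerate ground states. Any $J'>0$, however weak, leaves only states modulated along a crystal axis, and these are classified. In an open window above $s=\sqrt2$ every ground state is collinear. The energy and the selection of the axis persist in the quantum model, with errors of order $1/S$. In the spin 1/2 Schwinger boson mean field theory, the *uniform* collinear phase and (1,0) spiral are shown never to be local minima.

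PACS numbers: 75.10.-b, 75.25.+z

## 1. Introduction

When La$_2$CuO$_4$ is doped with strontium, its magnetic neutron scattering moves from $(\pi,\pi)$ to four points displaced along the crystal axes [1]. The simplest theories of holes in an anti-ferromagnet also give incommensurate order, since a twist of the spins lets the holes move [2]. In the Schwinger boson mean field theory, however, the twist lies along the diagonal, unless further hopping terms are added [3,4].

Barford and Jadhav [5] let the order parameters of that theory differ along the two axes, while keeping them translationally invariant. Their numerical solution showed a collinear phase, and a (1,0) spiral only slightly above the (1,1) spiral. They suggested that an arbitrarily weak intra-sublattice coupling might therefore select the (1,0) direction.

Translational invariance is a serious restriction. Auerbach and Larson [6] found the uniform phases unstable at small doping, and Angelucci and Sorella [7] found phase separation by numerical minimisation of a large spin functional. On the other hand, Sushkov and Kotov [8] argued from chiral perturbation theory that quantum fluctuations can stabilise a (1,0) spiral.

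A further line of work concerns the double exchange model with superexchange, which is the classical limit of the t-J model used below. In one dimension it has a Peierls instability [9] and phases of canted two- and three-site polarons [10]. On the square lattice a flux state has been found [11]. The closest work to ours is that of Aliaga *et al.* [12], who used Monte Carlo simulation and trial states. They obtained collinear stripes and islands, with a uniform spiral at large exchange. None of these studies proves that a doped state is the global minimum.

Here we determine the global minimum. The starting point is a completion of the square, which Rokhsar [13] used for the large-$N$ anti-ferromagnet with independent bond variables. Our bond variables are not independent, because they come from spins. We show that this constraint ties the intra-sublattice coupling to the anticommutator of the hopping along the two axes. That leads to a proof, at large spin, that an arbitrarily weak coupling selects the (1,0) direction, and to an exact collinear phase. The necessary identities and bounds are derived in §2. The phases are obtained in §3, and §4 gives our conclusions.

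We work on a periodic lattice of $V=\ell^2$ sites, with $\ell\ge8$ even, containing $N=\delta V$ holes. Each site carries a slave fermion $f_i$ and Schwinger bosons $b_{i\sigma}$, with $\nu_i=\sum_\sigma b^\dagger_{i\sigma}b_{i\sigma}=2S-f_i^\dagger f_i$. The Hamiltonian is

$$
H=-\frac{t}{2S}\sum_{\langle ij\rangle\sigma}\big(f_i^\dagger f_jb^\dagger_{j\sigma}b_{i\sigma}+h.c.\big)
+\frac{1}{4S^2}\sum_{\{i,j\}}J_{ij}\Big(\mathbf S_i\cdot\mathbf S_j-\frac{\nu_i\nu_j}{4}\Big).\tag{1}
$$

Here $J_{ij}=J$ for nearest neighbours, $J_{ij}=J'$ across the diagonals of a plaquette, and $J_{ij}=0$ otherwise. We take $t>0$ and $0\le J'<J/2$. At $S=1/2$ and $J'=0$ this is the t-J model.

## 2. Large Spin Analysis

As $S\to\infty$ each spin becomes a unit vector $\Omega_i=z_i^\dagger\boldsymbol\sigma z_i$, with $z_i$ a unit spinor. The order parameters become the matrices

$$
Q_{ij}=z_i^\dagger z_j\quad(i,j\text{ neighbours}),\qquad F_{ij}=\langle f_i^\dagger f_j\rangle ,
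$$

with $0\le F\le1$ and $\operatorname{Tr}F=N$. No symmetry is imposed on either. Write $p_{ij}=(1+\Omega_i\cdot\Omega_j)/2$, so that $p_b=|Q_{ij}|^2$ on a bond $b=\langle ij\rangle$. Measured from the Néel value $-JV$, the energy is

$$
E=-t\operatorname{Tr}FQ+\frac J2\sum_bp_b+\frac{J'}2\sum_{\rm diagonals}(p_{ik}-1).\tag{2}
$$

We bound the error of this limit at the end of the section.

Let $\mathbf M$ be the sum of the four spins of a plaquette, and put

$$
W=\sum_\square|\mathbf M|^2,\qquad K=J-2J',\qquad s=t/K .
$$

Expanding the square gives $|\mathbf M|^2/4=\sum_{\rm sides}p+\sum_{\rm diagonals}(p-1)$. Hence

$$
E=-t\operatorname{Tr}FQ+\frac K2\sum_bp_b+\frac{J'}8W.\tag{3}
$$

The lattice is bipartite, so $Q$ has eigenvalues $\pm q_a$ with $4\ge q_1\ge\dots\ge q_{V/2}\ge0$. The minimum over $F$ is therefore unchanged by $N\to V-N$, and we take $0<\delta\le1/2$. The best $F$ fills the levels $q_1,\dots,q_N$. Since $\sum_bp_b=\frac12\operatorname{Tr}Q^2=\sum_aq_a^2$, we obtain

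$$
E=-\frac{Nts}{2}+\frac K2\Delta_s+\frac{J'}8W,\qquad
\Delta_s=\sum_{a\le N}(q_a-s)^2+\sum_{a>N}q_a^2 .\tag{4}
$$

Two consequences of the definition of $\Delta_s$ will be needed. The triangle inequality gives

$$
\Big|\big(\textstyle\sum_bp_b\big)^{1/2}-s\sqrt N\Big|\le\sqrt{\Delta_s}.\tag{5}
$$

For $s\le\sqrt2$ we have $q_a^2(q_a+s)^2\le470$ and $(q_a^2-s^2)^2\le256$, so

$$
\tfrac12\operatorname{Tr}(Q^3-s^2Q)^2=\sum_aq_a^2(q_a^2-s^2)^2\le470\,\Delta_s.\tag{6}
$$

Now split $Q=X+Y$ into its horizontal and vertical bonds. The anticommutator $G=XY+YX$ connects only opposite corners $i,k$ of a plaquette $ijkl$, where $G_{ik}=z_i^\dagger(z_jz_j^\dagger+z_lz_l^\dagger)z_k$. The four projectors $zz^\dagger$ of the plaquette sum to $2+\mathbf M\cdot\boldsymbol\sigma/2$, and those of $i$ and $k$ contribute $2z_i^\dagger z_k$. Thus

$$
G_{ik}=\tfrac12z_i^\dagger(\mathbf M\cdot\boldsymbol\sigma)z_k,\qquad|G_{ik}|\le|\mathbf M|/2.\tag{7}
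$$

Also $\sqrt{p_{ij}}=|\Omega_i+\Omega_j|/2$, so opposite sides of a plaquette obey

$$
|\sqrt{p_{ij}}-\sqrt{p_{kl}}|\le|\mathbf M|/2,\qquad|p_{ij}-p_{kl}|\le|\mathbf M|.\tag{8}
$$

The collinear phase requires a further estimate, in which the left side is linear in the level shifts while $\Delta_{\sqrt2}$ is quadratic. We claim that every spin configuration satisfies

$$
\sum_{a\le N}(q_a-\sqrt2)\le200\,\Delta_{\sqrt2}+4W.\tag{9}
$$

To prove it, put $T=\sum_aq_a^2(q_a^2-2)=\frac12\operatorname{Tr}Q^4-2\sum_bp_b$. For $a\le N$ use $q^2(q^2-2)\ge2(q^2-2)\ge4\sqrt2(q-\sqrt2)$. For $a>N$ use $q^2(q^2-2)\ge-2q^2$. These give

$$
4\sqrt2\sum_{a\le N}(q_a-\sqrt2)\le T+2\Delta_{\sqrt2}.\tag{10}
$$

Let $\Sigma_\parallel$ and $\Sigma_\perp$ be the sums of $p_bp_{b'}$ over unordered pairs of bonds which meet in a straight line and at a right angle, respectively. Summing the squared elements of $Q^2$ and using (7),

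$$
\tfrac12\operatorname{Tr}Q^4\le\sum_bp_b^2+2\Sigma_\parallel+\Sigma_\perp+W/2 .
$$

In one plaquette let $h$ and $v$ be the sums of $p$ over the horizontal and the vertical sides. Then $h+v\le4$, and

$$
h+v=2+\tfrac12(\Omega_i+\Omega_k)\cdot(\Omega_j+\Omega_l)\le2+|\mathbf M|^2/8 .
$$

Together with (8), this yields

$$
\sum_{\rm sides}p^2\le\tfrac12(h+v)^2-hv+|\mathbf M|^2\le h+v-hv+\tfrac54|\mathbf M|^2 .
$$

Each bond lies in two plaquettes and $\sum_\square hv=\Sigma_\perp$. Therefore $\sum p_b^2\le\sum p_b-\Sigma_\perp/2+5W/8$.

Let $p_b^\pm$ belong to the two bonds which continue $b$ in a straight line. Let $r_b$ be the mean of $p$ over the four perpendicular bonds touching $b$. Then $2\Sigma_\parallel=\sum p_b(p_b^++p_b^-)$ and $\Sigma_\perp/2=\sum p_br_b$, so that

$$
\begin{aligned}
T&\le\sum_bp_b\,(p_b^++p_b^-+r_b-1)+\tfrac98W\\
&\le\sum_bp_b^-p_bp_b^++\sum_bp_br_b(p_b^++p_b^-)+\tfrac98W.
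\end{aligned}\tag{11}
$$

The second line uses $(1-\alpha)(1-\beta)(1-\gamma)+\alpha\beta\gamma\ge0$ for numbers in $[0,1]$.

Each term $p_b^-p_bp_b^+$ equals $|(Q^3)_{ik}|^2$ for the two ends of that straight path. The other sum in (11) can be regrouped over the long sides of all $2\times1$ rectangles. A side with bonds $p,p'$ contributes $pp'(\rho_0+2\rho_1+\rho_2)/4$, where $\rho_0,\rho_1,\rho_2$ are the values of $p$ on the three rungs of the rectangle.

Assign the two long sides of each rectangle to its two different diagonals. Suppose that the diagonal $ik$ starts on the chosen side, at rung 0, and that the rectangle is horizontal. Then $(Q^3)_{ik}=(X^2Y)_{ik}+(GX)_{ik}$, and the first term has modulus $\sqrt{pp'\rho_2}$. If $\mathbf M_1,\mathbf M_2$ refer to the two plaquettes of the rectangle, (7) and (8) give, for $n=0,1,2$,

$$
pp'\rho_n\le\big(|(Q^3)_{ik}|+|\mathbf M_1|+\tfrac12|\mathbf M_2|\big)^2\le\tfrac94\big(|(Q^3)_{ik}|^2+|\mathbf M_1|^2+|\mathbf M_2|^2\big).
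$$

Vertical rectangles are treated in the same way. Each plaquette occurs eight times in the sum. Each pair $\{i,k\}$ occurs at most once, and has $Q_{ik}=0$. Hence, by (6),

$$
T\le\tfrac98\operatorname{Tr}(Q^3-2Q)^2+20W\le1058\,\Delta_{\sqrt2}+20W .
$$

Substitution in (10) proves (9).

It remains to connect (2) with (1), which we do by Lieb's coherent state method [14]. Let $|z;n\rangle$ be the normalised state of $n$ bosons in the spinor $z$. Define an isometry $U$ from one fermion mode into the states of a site by

$$
U|0\rangle=|z;2S\rangle,\qquad Uf^\dagger|0\rangle=f^\dagger|z;2S-1\rangle .
$$

Since $b_\sigma|z;n\rangle=\sqrt n\,z_\sigma|z;n-1\rangle$, we have $U^\dagger f^\dagger b_\sigma U=\sqrt{2S}\,z_\sigma f^\dagger$ and $U^\dagger\mathbf SU=\nu\Omega/2$. The product of these isometries turns any pair $(\Omega,F)$, with $F$ a projector, into a trial state for (1).

Conversely, put $R=U(\nu+1)^{1/2}$. With the normalised measure on the sphere, $(n+1)\int|z;n\rangle\langle z;n|=1$, and the spin $n/2$ operator has upper symbol $(n/2+1)\Omega$ [14]. It follows that

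$$
\int RR^\dagger=1,\qquad f^\dagger b_\sigma=\sqrt{2S+1}\int z_\sigma Rf^\dagger R^\dagger,\qquad\mathbf S=\int R\,(\nu/2+1)\Omega\,R^\dagger .
$$

Applying $\prod_iR_i^\dagger$ to any $N$-hole state therefore defines a probability distribution over pairs $(\Omega,F)$. In both constructions each term of (1) differs from its classical form by $O((t+J)/S)$. Denoting averages by a bar,

$$
\langle H\rangle=-JV+\overline E+O\!\Big(\frac{(t+J)V}{S}\Big),\qquad
\frac{\langle\mathbf S_i\cdot\mathbf S_j\rangle}{S^2}=\overline{\Omega_i\cdot\Omega_j}+O\!\Big(\frac1S\Big),\tag{12}
$$

with absolute constants.

## 3. The Phase Diagram

We first consider the region

$$
s\le1,\ \ \delta\le\tfrac12\qquad\text{or}\qquad s\le\sqrt2,\ \ \delta\le\tfrac13 .\tag{13}
$$

Call a configuration a *wall state* if, after a possible exchange of the axes, it has the following form:

- The spins alternate exactly along $y$.
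- Along $x$ they are also antiparallel, except on straight walls which have no sites in common.
- Each wall is either one bond wide with $p=s^2$, or two consecutive bonds wide with $p+p'=s^2$.

In each row a wall is a two- or three-site polaron of the kind found in one dimension [10]. Its only non-zero levels are $\pm s$. A wall state with $w$ walls thus has $W=0$, and has $\Delta_s=0$ when $N=w\ell$.

Such states exist throughout (13) when $w$ is even. Use narrow walls if $s\le1$ and wide walls otherwise, and rotate the spins in a fixed plane in alternating senses, so that each row closes. For other $N$, round down to an even multiple of $\ell$. The remaining holes enter levels of zero energy, and the bound from (4) is missed by at most $\ell ts$.

**Result 1.** *In the region (13) the ground state energy per site of (2), as $\ell\to\infty$, is*

$$
e=-\frac{\delta\,t^2}{2(J-2J')}.\tag{14}
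$$

No state with uniform bond amplitudes attains (14). If $p=u$ on all horizontal bonds and $p=v$ on all vertical ones, the elements of $Q^3$ along straight paths and (6) give $\Delta_s\ge V(u^3+v^3)/470$. Equation (5) gives $\Delta_s\ge V(\sqrt{u+v}-s\sqrt\delta)^2$. The two bounds cannot both be small. This excludes every uniform spiral, the uniform collinear state and the uniform flux states. In particular, it corrects the large exchange part of the phase diagram of [12].

The minimum is attained by spirals which turn in steps. On the infinite lattice write $\Omega=(-1)^{x+y}(\cos\phi,\sin\phi,0)$, so that $p_{ij}=\sin^2[(\phi_i-\phi_j)/2]$. Define $\eta$ and $\eta'$ by $\sin(\eta/2)=s$ and $\sin(\eta'/2)=s/\sqrt2$. For $s\le1$ the stepped (1,0) spiral

$$
\phi=\eta\lfloor\delta x\rfloor\tag{15}
$$

is a wall state. Its main Bragg peaks are at $(\pi\pm\eta\delta,\pi)$. For $1<s\le\sqrt2$ the corresponding state is $\phi=\eta'(\lfloor\delta x\rfloor+\lfloor\delta(x+1)\rfloor)$.

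For $\delta\le1/4$ there is also a stepped (1,1) spiral,

$$
\phi=\eta'\big\lfloor2\delta\,(\lfloor x/2\rfloor+\lfloor y/2\rfloor)\big\rfloor .\tag{16}
$$

Here $\phi$ is constant on $2\times2$ blocks, and changes across staircases with treads of length two. No block touches two staircases. The bonds crossing a staircase form disjoint L-shaped three-site clusters, one at each corner. The clusters have density $\delta$ and levels $0,\pm s$, so $\Delta_s=0$. Each corner plaquette has $|\mathbf M|^2=2s^2$, and all others have $\mathbf M=0$. Closing any of these spirals on the periodic lattice costs only $O(\ell)$.

By (4), *the stepped (1,0) and (1,1) spirals are exactly degenerate ground states at $J'=0$*. For $J'>0$ the state (16) lies higher by $J's^2/4$ per hole. In fact every competitor of the wall states is removed.

**Result 2.** *Let $J'>0$ and $\delta<1/2$, let (13) hold, and let $N$ be an even multiple of $\ell$. Then the ground states of (2) are precisely the wall states with $N/\ell$ walls.*

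To see this, note from (4) that a ground state has $W=0$ and $\Delta_s=0$. Thus $Q^3=s^2Q$, and $Q$ has rank $2N<V$. By (7), $X$ and $Y$ anticommute, so $Q^2=X^2+Y^2$. By (8), $p=u(x)$ on horizontal bonds and $p=v(y)$ on vertical ones. The elements of $Q^3=(X^2+Y^2)(X+Y)$ at displacements $(2,1)$ and $(1,2)$ must vanish, which gives

$$
u(x)u(x+1)v(y)=0=v(y)v(y+1)u(x)\qquad\text{for all }x,y .
$$

Suppose that neither $u$ nor $v$ vanishes identically. Then no two consecutive values of $u$, or of $v$, are non-zero. Hence $Q^2$ is diagonal, with entries $a(x)+b(y)$, where $a(x)=u(x-1)+u(x)$ and $b(y)=v(y-1)+v(y)$. Every entry is $0$ or $s^2$. Choosing $x$ with $a(x)>0$ shows that $b(y)=s^2-a(x)$ is constant. This constant is positive, since $v\not\equiv0$. Then $Q^2$ has full rank, which is a contradiction.

We may therefore take $v\equiv0$, so that the spins alternate along $y$. The elements of $Q^3$ at displacement $(3,0)$ give $u(x)u(x+1)u(x+2)=0$. Each row thus breaks into isolated sites and clusters of one or two bonds. A cluster has a single positive level, $\sqrt u$ or $\sqrt{u+u'}$, and this must equal $s$. The rank of $Q$ fixes the number of walls, which proves Result 2.

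For larger $s$ the walls can cant no further, and a collinear phase appears.

**Result 3.** *Let $J'>0$, let $\delta\le1/3$, let $N$ be a multiple of $\ell$, and suppose that*

$$
s=\sqrt2+g,\qquad0\le g<\min\Big(\frac1{400},\frac{J'}{32K}\Big).\tag{17}
$$

*Then the ground state energy of (2) is $N(K-\sqrt2\,t)$. The ground states are precisely those obtained from a Néel state by reversing $N/\ell$ parallel lines of spins, at mutual distances of at least three.*

Indeed, substituting $t=K(\sqrt2+g)$ in (3), minimising over $F$ and using (9),

$$
\begin{aligned}
E-N(K-\sqrt2\,t)&=\frac K2\Delta_{\sqrt2}+\frac{J'}8W-Kg\sum_{a\le N}(q_a-\sqrt2)\\
&\ge\frac K2(1-400g)\Delta_{\sqrt2}+\Big(\frac{J'}8-4Kg\Big)W .
\end{aligned}\tag{18}
$$

Both coefficients are positive. The right side vanishes only if $\Delta_{\sqrt2}=W=0$, and then the proof of Result 2 applies with $s$ replaced by $\sqrt2$. Since $p\le1$, every wall is wide and has $p=p'=1$. These are the stated configurations, and they attain the bound.

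At $\delta=1/3$ the pattern is $\uparrow\uparrow\uparrow\downarrow\downarrow\downarrow$ along one axis and anti-ferromagnetic along the other. This is the $(\pi/3,\pi)$ island phase seen in the simulations of [12]. We have not optimised the constants in (17).

We next turn to finite $S$. Let $\mathcal S(\mathbf k)=\langle|\sum_je^{i\mathbf k\cdot\mathbf r_j}\mathbf S_j|^2\rangle/(VS^2)$ be the structure factor of any ground state of (1). Fix $t$, $J$, $J'>0$ and $\delta$ in the region (13), and let $\ell\to\infty$. By (12) and (4), the energy per site is $-J+e+O(1/S)$, and both $\overline W/V$ and $\overline{\Delta_s}/V$ are $O(1/S)$. We express $W$ and $\sum_bp_b$ through spin correlations and use (5).

**Result 4.** *The quantum ground states in (13), with $J'>0$, satisfy*

$$
\frac1V\sum_{\mathbf k}\cos^2\frac{k_x}2\cos^2\frac{k_y}2\;\mathcal S(\mathbf k)=O(S^{-1}),\tag{19a}
$$

$$
\frac1V\sum_{\mathbf k}\Big(\cos^2\frac{k_x}2+\cos^2\frac{k_y}2\Big)\mathcal S(\mathbf k)=\delta s^2+O(S^{-1/2}).\tag{19b}
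$$

Equation (19b) says that a definite part of the magnetic scattering leaves $(\pi,\pi)$. Equation (19a) says that, as $S$ grows, all of it collects on the lines $k_x=\pi$ and $k_y=\pi$. By (18), the same holds in the window (17), with $s^2$ replaced by 2.

Intra-sublattice hopping also selects the axis. Add $t'\operatorname{Tr}FQ'$ to (2), where $Q'_{ik}=z_i^\dagger z_k$ on the diagonals, and assume (13). We may take $F$ to be a projector. Let $\tilde F=\Gamma F\Gamma$, where $\Gamma=(-1)^{x+y}$, and put $A=F-\tilde F$ and $B=F+\tilde F$. Then $\operatorname{Tr}FQ=\frac12\operatorname{Tr}AQ$ and $\operatorname{Tr}FQ'=\frac12\operatorname{Tr}BQ'$. In the Hilbert–Schmidt norm, the first two terms of (3) equal

$$
-\frac{Nts}2+\frac K4\xi^2,\qquad\xi^2=\|Q-sA\|^2+2s^2\operatorname{Tr}F\tilde F .
$$

Since $B-A^2=F\tilde F+\tilde FF$, we have

$$
\|Q^2-s^2B\|\le(4+s)\|Q-sA\|+2s^2(\operatorname{Tr}F\tilde F)^{1/2}\le8\xi .
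$$

From (7), $\operatorname{Re}(G_{ik}Q'_{ki})=\mathbf M\cdot(\Omega_i+\Omega_k)/4$, and so $\operatorname{Tr}Q^2Q'=W/2$. As $\|Q'\|\le2\sqrt V$, it follows that $\operatorname{Tr}FQ'$ differs from $W/(4s^2)$ by at most $8\xi\sqrt V/s^2$. Minimising over $\xi$ gives

$$
E\ge-\frac{Nts}2+\frac18\Big(J'+\frac{2t'}{s^2}\Big)W-\frac{64\,t'^2V}{Ks^4}.\tag{20}
$$

A wall state, with its holes in the wall levels, has $\operatorname{Tr}FQ'=0$ and energy $-Nts/2$. Hence at $J'=0$ and $t'>0$ every ground state has $W/V\le256\,t'/(Ks^2)$ as $\ell\to\infty$. The weight in (19a) then vanishes as $t'\to0^+$. For $t'<0$, which is the sign usually taken for hole doped cuprates, (20) gives the selection at weak coupling when $J'$ outweighs $2|t'|/s^2$.

Finally we return to spin 1/2 and the mean field theory of [5], including its Gaussian quantum fluctuations. Now $Q_{ij}=\sum_\sigma\langle b^\dagger_{i\sigma}b_{j\sigma}\rangle$, and $D_{ij}$ is the boson singlet amplitude. With these allowed to vary from bond to bond, the energy is

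$$
E^{MF}=\sum_{\langle ij\rangle}\Big[-2t\operatorname{Re}(F_{ij}Q^*_{ij})-J_\delta|D_{ij}|^2+\tfrac14J_\delta|Q_{ij}|^2\Big],\tag{21}
$$

where $J_\delta=J(1-\delta)^2$. The mean fermion and boson numbers are held at $\delta$ and $1-\delta$ on every site. The collinear phase and the (1,0) spiral of [5] are translationally invariant, have real $Q_{ij}$ at all separations, and have $Q_y=0\ne Q_x$.

**Result 5.** *For any $t>0$, $J>0$ and $0<\delta<1$, no such state is a local minimum of (21) on the infinite lattice.*

The reason is a Peierls instability, as in [9], but here it acts between the chains. Choose the gauge $Q_x>0$, so that the holes fill $|k_x|<k_F=\pi\delta$. Group the rows into ladders with legs 0 and 1. On each ladder apply the spin independent canonical transformation

$$
b_{x,0}\to b_{x,0}\cos\theta_x+ib_{x+1,1}\sin\theta_x,\qquad b_{x+1,1}\to b_{x+1,1}\cos\theta_x+ib_{x,0}\sin\theta_x ,
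$$

with $\theta_x=\epsilon\sin(2k_Fx+k_F)$. The boson densities are exactly unchanged, because the $Q_{ij}$ are real. On the rungs,

$$
Q=-iQ_x(\theta_x-\theta_{x-1})+O(\epsilon^2)=-2i\epsilon Q_x\sin k_F\cos2k_Fx+O(\epsilon^2).
$$

All first order changes of $Q$ and $D$ have zero mean along $x$. The exchange energy per site therefore changes by $O(\epsilon^2)$.

For the holes use the two chains $f_\pm=(f_0\pm if_1)/\sqrt2$. Let $\kappa_0=\min(k_F,\pi-k_F)$. For each $\kappa$ with $\lambda<\kappa<\kappa_0$, replace the occupied wave $|k_F-\kappa\rangle$ of chain $\pm$ by

$$
\cos(\lambda/\kappa)\,|k_F-\kappa\rangle\pm\sin(\lambda/\kappa)\,|-k_F-\kappa\rangle .
$$

The densities of the two chains become $\delta\pm\rho\cos2k_Fx$, where

$$
\rho=\int_\lambda^{\kappa_0}\sin(2\lambda/\kappa)\,\frac{d\kappa}{2\pi}\ge\frac{\lambda\Lambda}{4\pi},\qquad\Lambda=\ln(\kappa_0/\lambda).
$$

On the physical legs the modulations cancel. The density stays exactly $\delta$, and $F$ stays uniform along each leg, with a real part lowered by at most $\lambda^2\Lambda/\pi$. On the rungs $F=-i\rho\cos2k_Fx$, and between ladders $F=0$.

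The mean of $\cos^22k_Fx$ is at least $1/2$. The energy per site thus changes by at most

$$
C\epsilon^2+C\lambda^2\Lambda-c\,\epsilon\lambda\Lambda ,
$$

with positive constants $C$ and $c$ independent of $\epsilon$ and $\lambda$. Setting $\lambda=c\epsilon/(2C)$ gives $\epsilon^2[C-c^2\Lambda/(4C)]$. This is negative for all small $\epsilon$, since $\Lambda$ diverges, and Result 5 follows. The argument does not say how large the eventual distortion is.

## 4. Conclusions

We have replaced the comparison of uniform mean field solutions by a minimisation over all configurations, which is exact at large spin in the regions (13) and (17). Both effects reported in [5] have exact counterparts there. First, the (1,0) and (1,1) spirals become strictly degenerate once they may turn in steps, and an arbitrarily weak intra-sublattice exchange leaves only (1,0) states. Second, a collinear phase is the ground state over an open range of parameters. In both cases the holes lie on straight walls. The uniform (1,0) and collinear phases are unstable even within the spin 1/2 mean field theory.

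The selection fixes the direction of the modulation but not its wavelength, because the spacing of the walls and their sense of rotation remain free. The spirals (15) are therefore ground states, but not the only ones. Quantum corrections or Coulomb forces should lift this degeneracy. One such correction is the loss of exchange energy around a hole, which is of order $1/S$ in (1) and which drives the phase separation in [7]. Our bounds do not determine the ground state at larger $t/J$, or that of the exact spin 1/2 model.
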